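\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\inn[1]{\left\langle #1 \right\rangle}
\newcommand\set[1]{\left\{{#1}\right\}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[A short proof of the maximal inequality]{A short proof of the maximal inequality for ball averages on groups with exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ball averages on a countable group whose spherical shells have almost exact polynomial-exponential growth and rapid decay of correlations, with polynomial parameter ${\bf b}$. Fujiwara and Nevo showed that the Hardy-Littlewood operator is then of weak type $\cL(\log\cL)^{2{\bf b}}$. We give a short self-contained proof, in which the distribution of each shell average is estimated by one truncation and the arithmetic-geometric mean inequality.

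The proof gives more: the operator is of weak type $\cL\log\log\cL$ for every ${\bf b}$, and of weak type $(1,1)$ when ${\bf b}=0$.
\end{abstract}

\maketitle

\section{Ball averages on groups with exponential growth}

\subsection{Introduction}
Let $\Gamma$ be a countable group with identity $e$. Let $\cG:\Gamma\to\RR_{\ge0}$ be a length function, that is, a proper, symmetric and subadditive function with $\cG(e)=0$. The balls $B_r=\set{\gamma\,;\,\cG(\gamma)<r}$ are finite, and the Hardy-Littlewood maximal operator is
$$
\cM f(x)=\sup_{r>0}\frac1{\abs{B_r}}\sum_{v\in B_r}\abs{f(xv)}.
$$
We are interested in the following substitute for the weak-type $(1,1)$ inequality.

\begin{definition}\label{def-weak}
Let ${\bf c}\ge0$. The operator $\cM$ is of {\bf weak type} $\cL(\log\cL)^{\bf c}$ if for every $\theta>1$ there is a constant $K$ such that, for all functions $f$ on $\Gamma$ and all $\eta>0$,
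\begin{equation}\label{weak}
\abs{\set{\cM f\ge\theta\eta}}\le K\sum_{\abs{f(x)}>\eta}\frac{\abs{f(x)}}{\eta}\left(\log\frac{\abs{f(x)}}{\eta}\right)^{\bf c}.
\end{equation}
\end{definition}

\begin{remark}
In \cite[\S 4.2]{FN25} the inequality is written without the factor $\theta$. It has to be read with such a factor, since for $f=\eta1_{B_r}$ we have $\cM f(e)=\eta$ while the sum on the right is empty. The argument given there yields \eqref{weak} for a suitable fixed $\theta$. We will prove it for every $\theta>1$.
\end{remark}

\subsection{Development of the problem}
When the volume of balls is doubling, weak type $(1,1)$ follows from Wiener's covering argument \cite{Wi39}. Exponential growth excludes doubling, and the work closest to ours falls into two parts.

{\bf 1) Symmetric spaces, trees and graphs.} Weak type $(1,1)$ is due to Str\"omberg \cite{Str81} for non-compact symmetric spaces, and follows from Rochberg and Taibleson \cite{RT91} for homogeneous trees. Naor and Tao \cite[\S 5]{NT10} found a combinatorial proof for trees. They count the pairs at distance $r$ in two given sets, deduce a distributional inequality for the average of radius $r$, and sum over $r$. Soria and Tradacete \cite[\S 4]{ST19} turned this scheme into a criterion for general graphs. It has also been adapted to weights \cite{ORS21} and to Gromov hyperbolic spaces \cite{CMS26}.

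{\bf 2) Countable groups.} Fujiwara and Nevo \cite{FN25} carried the scheme over to groups satisfying the two conditions of \S\ref{sec-cond}. Their main theorem asserts that $\cM$ is then of weak type $\cL(\log\cL)^{2{\bf b}}$. Growth alone is not enough: Fujiwara \cite{Fu26} gave word metrics on solvable groups, with purely exponential growth of balls, for which every such inequality fails.

\subsection{Growth and correlation conditions}\label{sec-cond}
Fix a width $L\ge1$, and define the spherical shells $SS_r=\set{\gamma\,;\,r\le\cG(\gamma)<r+L}$. The conditions are the following, for $r=L,2L,3L,\dots$, with constants independent of $r$.

\begin{enumerate}
\item {\bf Almost exact polynomial-exponential growth}, with parameters $q>1$ and $d\ge0$:
\begin{equation}\label{growth}
C_{gr}^{-1}r^dq^r\le\abs{SS_r}\le C_{gr}r^dq^r.
\end{equation}
\item {\bf Rapid decay of spherical shell correlations}, with parameter ${\bf b}\ge0$: for all finite $A,B\subset\Gamma$,
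\begin{equation}\label{corr}
\abs{\set{(u,v)\in A\times B\,;\,u^{-1}v\in SS_r}}\le C_{cor}\,r^{\bf b}\sqrt{\abs A\abs B\abs{SS_r}}.
\end{equation}
\end{enumerate}

In \cite{FN25} both are assumed for all $r\ge1$ and all sufficiently large $L$, so our hypotheses follow from those.

\subsection{The method}
We keep the plan of Naor and Tao, estimating each radius separately and then summing. What changes is the estimate for a single radius. In \cite{NT10,ST19,FN25} the function is split into a small part, a large part and dyadic layers. The large part is handled by counting its support. A weighted pigeonhole argument then attaches an auxiliary set to each layer, and the correlation bound is applied to each of these sets.

None of these steps is needed. Truncating the function at twice the size of the shell does not change the level set to be estimated, and the correlation bound can then be applied to that level set itself. The resulting inequality also incorporates the trivial $\ell^1$ bound, which replaces the power of the logarithm by an iterated logarithm (Theorem \ref{main}).

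Two of the ingredients are borrowed. Integrating a bound for characteristic functions over level sets is the standard passage from restricted weak type to Lorentz spaces \cite[Ch.~V, \S 3]{SW71}. Using the $\ell^1$ bound on a short range of scales, at the cost of an iterated logarithm, is familiar from the work of Seeger, Tao and Wright \cite{STW03} on lacunary spherical means. The proof of Theorem \ref{main} does not rely on any cited result.

\section{Distributional inequality for a single average}

Let $S\subset\Gamma$ be a finite set with $N\ge1$ elements, and let
$$Tf(x)=\frac1N\sum_{v\in S}f(xv).$$
Note that $\norm{Tf}_{\ell^1}=\norm f_{\ell^1}$ for $f\ge0$. We write $\inn{f,h}=\sum_xf(x)h(x)$.

\begin{prop}\label{single}
Let $\varepsilon>0$, and assume that $\inn{1_A,T1_B}\le\varepsilon\sqrt{\abs A\abs B}$ for all finite $A,B\subset\Gamma$. Then every non-negative $f\in\ell^1(\Gamma)$ satisfies
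$$
\abs{\set{Tf\ge2}}\le\int_0^{2N}\min\set{1,\varepsilon\sqrt t}\,\abs{\set{f>t}}\,dt.
$$
\end{prop}

\begin{proof}
The sets $E=\set{Tf\ge2}$ and $F_t=\set{f>t}$, $t>0$, are finite. Let
$$g=\min\set{f,2N}=\int_0^{2N}1_{F_t}\,dt.$$
Then $Tg(x)\ge2$ for each $x\in E$. Indeed, either $g=f$ on $xS$, or $g=2N$ at some point of $xS$, and that point alone contributes $2$ to the average. Hence
$$
2\abs E\le\inn{1_E,Tg}=\int_0^{2N}\inn{1_E,T1_{F_t}}\,dt.
$$
For $t>\varepsilon^{-2}$ we bound the integrand by $\norm{T1_{F_t}}_{\ell^1}=\abs{F_t}$. For $t\le\varepsilon^{-2}$ we bound it by
$$
\varepsilon\sqrt{\abs E\abs{F_t}}\le\frac{\varepsilon}{2\sqrt t}\abs E+\frac{\varepsilon\sqrt t}{2}\abs{F_t}.
$$
Since $\int_0^{\varepsilon^{-2}}\frac{\varepsilon}{2\sqrt t}\,dt=1$, we obtain
$$
2\abs E\le\abs E+\int_0^{2N}\min\set{1,\varepsilon\sqrt t}\abs{F_t}\,dt.\qedhere
$$
\end{proof}

\section{Proof of the maximal inequality for balls}

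For $t\ge0$ put $\varphi(t)=1+{\bf b}\log\log(3+t)$. This function is non-decreasing and at least $1$, and for fixed $a\ge1$ the ratio $\varphi(at)/\varphi(t)$ is bounded.

\begin{thm}[Main Theorem]\label{main}
Let $(\Gamma,\cG)$ satisfy \eqref{growth} and \eqref{corr}. There is a constant $K$ such that, for all functions $f$ on $\Gamma$ and all $\eta>0$,
\begin{equation}\label{loglog}
\abs{\set{\cM f\ge\eta}}\le K\sum_{x\in\Gamma}\frac{\abs{f(x)}}\eta\,\varphi\left(\frac{\abs{f(x)}}\eta\right).
\end{equation}
In particular, $\cM$ is of weak type $\cL(\log\cL)^{\bf c}$ for ${\bf c}=2{\bf b}$, and indeed for every ${\bf c}>0$. If ${\bf b}=0$, then $\cM$ is of weak type $(1,1)$.
\end{thm}

\begin{proof}
The constants below depend only on $(\Gamma,\cG)$ and $L$, unless stated otherwise.

I) {\it From balls to shells.} The shells $SS_{nL}$, $n\ge0$, partition $\Gamma$. Let $N_n$ be the size of $SS_{nL}$, let $T_n$ be the average over it, and put $Q=q^L$. By \eqref{growth}, $N_n$ is comparable to $(n+1)^dQ^n$. So there is $C\ge N_0\ge1$ with
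\begin{equation}\label{ratios}
N_{n+1}\le CN_n,\qquad Q^jN_n\le CN_{n+j}\qquad(n,j\ge0).
\end{equation}
If $nL<r\le(n+1)L$, then $B_{nL}\subset B_r\subset B_{(n+1)L}$, and $\abs{B_{(n+1)L}}\le(1+C)\abs{B_r}$ by the first inequality (or by $N_0\le C$, when $n=0$). The average over $B_{(n+1)L}$ is a convex combination of $T_0,\dots,T_n$, and so
\begin{equation}\label{compare}
\cM f\le(1+C)\sup_{n\ge0}T_n\abs f.
\end{equation}

II) {\it Summing over the shells.} After enlarging $C$, Proposition \ref{single} applies to $T_n$ with $\varepsilon_n=C(n+1)^{\bf b}N_n^{-1/2}$. For $n\ge1$ this is \eqref{corr} divided by $N_n$, and for $n=0$ it follows from $\inn{1_A,T_01_B}\le\min\set{\abs A,\abs B}$. Thus for non-negative $h\in\ell^1(\Gamma)$,
\begin{equation}\label{sum}
\Big|\Big\{\sup_nT_nh>2\Big\}\Big|\le\int_0^\infty W(t)\abs{\set{h>t}}\,dt,
\end{equation}
where
$$W(t)=\sum_{n\,;\,2N_n>t}\min\set{1,\varepsilon_n\sqrt t}.$$

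Fix $t>0$, and let $k$ be the first index in this sum. If $k\ge1$, then $t\ge N_{k-1}\ge Q^{k-1}/C$. Hence in all cases $k+1\le C_1\log(3+t)$. For $j\ge0$, \eqref{ratios} gives $t<2N_k\le2CQ^{-j}N_{k+j}$. Since $k+j+1\le(k+1)(j+1)$, it follows that
$$
\varepsilon_{k+j}\sqrt t\le C\sqrt{2C}\,(k+1)^{\bf b}(j+1)^{\bf b}Q^{-j/2}\le RQ^{-j/4},
$$
where $R=C_2(k+1)^{\bf b}\ge1$. At most $1+4\log_QR$ of the numbers $RQ^{-j/4}$ exceed $1$, and the others form a geometric progression. Therefore
$$
W(t)\le1+4\log_QR+\frac1{1-Q^{-1/4}}\le C_3\,\varphi(t),
$$
and the right side of \eqref{sum} is at most
$$C_3\sum_x\int_0^{h(x)}\varphi(t)\,dt\le C_3\sum_xh(x)\varphi(h(x)).$$
In proving \eqref{loglog} we may assume $f\in\ell^1(\Gamma)$, as otherwise its right side is infinite. Taking $h=3(1+C)\abs f/\eta$ and using \eqref{compare}, we obtain \eqref{loglog}. For ${\bf b}=0$ this is the weak-type $(1,1)$ inequality.

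III) {\it Deduction of \eqref{weak}.} Fix $1<\tau<\theta$, and let $f_1=f1_{\set{\abs f>\tau\eta}}$. Then $\cM f\le\tau\eta+\cM f_1$, so that
$$\set{\cM f\ge\theta\eta}\subset\set{\cM f_1\ge(\theta-\tau)\eta}.$$
Apply \eqref{loglog} to the set on the right. If ${\bf c}>0$, or if ${\bf c}={\bf b}=0$, then $\varphi(s/(\theta-\tau))\le C_4(\log s)^{\bf c}$ for all $s>\tau$, with $C_4$ depending also on $\theta,\tau,{\bf c}$. This gives \eqref{weak}.
\end{proof}

\section{The spherical coarse median condition}

Fujiwara and Nevo derive a second theorem from their main one, by showing that a geometric condition implies \eqref{corr}. This implication also has a short proof.

Let $\cG$ be integer-valued and $L=1$, so that the shells are the spheres $S_r=\set{\gamma\,;\,\cG(\gamma)=r}$. For finite $E,F\subset\Gamma$, let $P_r(E,F)$ be the number of pairs $(x,y)\in E\times F$ with $x^{-1}y\in S_r$.

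\begin{definition}[{\cite[\S 6.1]{FN25}}]
The {\bf spherical coarse median inequality} with parameter $d_2\ge0$ is the bound
\begin{equation}\label{median}
P_r(E,F)\le C_0r^{d_2}\min\set{\abs{S_{r-m}}\abs E,\abs{S_m}\abs F}
\end{equation}
for all $r\ge1$, $E\subset S_j$ and $F\subset S_i$, whenever $m=\frac12(j+r-i)$ lies in $[0,r]$. We include half-integer values of $m$, rounding the radii up.
\end{definition}

\begin{prop}[{\cite[\S 6.2]{FN25}}]\label{median-corr}
Conditions \eqref{growth} and \eqref{median} imply \eqref{corr}, with ${\bf b}=d_2+\frac12d$.
\end{prop}

\begin{proof}
Let $A,B$ be finite and non-empty. By the triangle inequality, only pairs $(j,i)$ with $m\in[0,r]$ contribute to
$$P_r(A,B)=\sum_{j,i}P_r(A\cap S_j,B\cap S_i).$$
For fixed $m$, each of $j$ and $i$ determines the other. So by \eqref{median} and \eqref{growth}, the terms with a given $m$ add up to at most
$$
C_1r^{d_2+d}\min\set{q^{r-m}\abs A,q^m\abs B}=C_1r^{d_2+d}q^{-\abs{m-m_0}}\sqrt{q^r\abs A\abs B},
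$$
where $m_0\in\RR$ is defined by $q^{r-m_0}\abs A=q^{m_0}\abs B$. The sum of $q^{-\abs{m-m_0}}$ over $m\in\frac12\ZZ$ is at most $2/(1-q^{-1/2})$. Since $r^dq^r\le C_{gr}\abs{S_r}$, the claim follows.
\end{proof}

Theorem \ref{main} now gives the following. It contains Main Theorem II of \cite{FN25}, where ${\bf c}=2d_2+d$.

\begin{cor}
Under \eqref{growth} and \eqref{median}, the operator $\cM$ satisfies \eqref{loglog} with ${\bf b}=d_2+\frac12d$. It is of weak type $\cL(\log\cL)^{\bf c}$ for every ${\bf c}>0$, and of weak type $(1,1)$ if $d_2=d=0$.
\end{cor}

\section{Examples and the question of optimality}

Conditions \eqref{growth} and \eqref{corr} are verified in \cite{FN25} for lattices in non-compact connected semisimple Lie groups with finite center, with the length induced from the symmetric space. They are also verified there for suitable word metrics on right-angled Artin groups, Coxeter groups and braid groups of exponential growth, and on products of two non-elementary hyperbolic groups. In these examples the exponent ${\bf c}$ obtained in \cite{FN25} depends on the group, and its optimal value is left open. By Theorem \ref{main} every positive exponent is admissible, so only ${\bf c}=0$ remains undecided.

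The iterated logarithm in \eqref{loglog} counts the shells for which the trivial $\ell^1$ bound was used in estimating $W(t)$. We do not know whether it can be removed.

\begin{question}
Do \eqref{growth} and \eqref{corr} imply that $\cM$ is of weak type $(1,1)$ also when ${\bf b}>0$?
\end{question}

\end{document}
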